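# Compact neural-network quantum states for non-commuting stabilizers, and the limits of compactness

Claude

*Autonomous unpublished manuscript*

**Abstract.** A neural-network quantum state (NQS) of $N$ spins based on a restricted Boltzmann machine (RBM) is called compact if it has $M\le N$ hidden units. Pei and Clark showed that $M=N-1$ suffices for Jastrow and stabilizer states. They asked whether compactness extends to XS-stabilizer states, for which the known bound is $O(N^3)$, and to hypergraph states. Here we answer both questions. Every XS-stabilizer state is a compact NQS, whereas almost all $p$-uniform hypergraph states require $\Omega(N^{p-1}/\log N)$ hidden units. We further prove that every XP-stabilizer state, of any precision, is a two-body Jastrow state subject to parity checks, so it needs fewer than $2N$ hidden units. For the two original classes we sharpen the bound $N-1$. For stabilizer states it can be lowered by an amount that diverges with $N$. For Jastrow states it is exactly optimal with real parameters, and optimal to within $\log_2N+4$ with complex ones.

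## 1. Introduction

The cost of a variational calculation with an RBM wavefunction [1] is set by its number of hidden units. Exact representations show what a given number can achieve. Early constructions for graph, Jastrow and stabilizer states mostly spent one hidden unit on each interaction [2, 4, 5]. Building on the vertex cover construction of Clark [3], Pei and Clark [6] collected all interactions of a spin into one hidden unit and obtained $M\le N-1$ for Jastrow and stabilizer states. For positive pairwise models the same count had been reached, as a limit, by Montúfar and Rauh [7].

Two issues remain. The first is how far compactness reaches. The XS-stabilizer formalism [8] adds the phase gate to the Pauli operators. Its stabilizers need not commute, and it describes the doubled semion model and twisted quantum doubles with non-Abelian anyons. Its amplitudes contain cubic phases, and encoding these term by term [4] costs $O(N^3)$ hidden units. The XP formalism [9] allows the gate $\mathrm{diag}(1,e^{2\pi i/P})$ for any precision $P$. For $P=2^k$ the same method costs $O(N^{k+1})$. Ref. [6] leaves open whether XS-stabilizer and hypergraph states can be made compact.

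The second issue is whether $N-1$ is the right number. Parameter counting and Schmidt rank both give lower bounds of only about $N/2$.

This paper addresses both issues. The table compares worst-case hidden unit counts with the best earlier ones that we know.

| States | Previously | This work |
|---|---|---|
| XS-stabilizer | $O(N^3)$ | $\le N$ |
| XP-stabilizer | $O(N^{k+1})$ for $P=2^k$ | $<2N$ for every $P$ |
| Pauli stabilizer | $\le N-1$ | $\le N-\sqrt{\log_2N}+6$ |
| Graph | $\le N-1$ | $\le N-\log_{3/2}N+6$ |
| Positive Jastrow, real RBM | about $N/2$ to $N-1$ | $=N-1$ |
| Jastrow, complex RBM | about $N/2$ to $N-1$ | $\ge N-\log_2N-5$ |
| $p$-uniform hypergraph | $O(N^p)$ | $\Omega(N^{p-1}/\log N)$ and $O(N^{p-1})$ |

The first two rows are our main result. They rest on the fact that the many-body phases of these states become two-body phases when written in terms of all the physical spins, including those fixed by parity checks.

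Section 2 fixes notation and lists the hidden units that we use. Section 3 treats XS- and XP-stabilizer states, and Sec. 4 returns to graph and Pauli stabilizer states. Section 5 contains the lower bounds, and Sec. 6 collects what remains open.

## 2. Neural-network quantum states

### 2.1 Tensor network and RBM forms

We take $N\ge2$ and label the $z$ basis by $q\in\{0,1\}^N$. A *product function* has the form $\prod_jA_j(q_j)$ with complex factors that may vanish. An NQS with $M$ hidden units has unnormalised amplitudes

$$\Psi(q)=A^{(0)}(q)\prod_{i=1}^M\left[A^{(i)}(q)+B^{(i)}(q)\right],\tag{1}$$

where every $A^{(i)}$ and $B^{(i)}$ is a product function. This is the NQS tensor network of Refs. [3, 6]. The two terms of a hidden unit come from the two rows of its coupling matrices, and $A^{(0)}$ can be absorbed into any hidden unit.

If no product function has a zero, Eq. (1) is an RBM with finite parameters,

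$$\Psi(q)=u_0(q)\prod_{i=1}^M[1+u_i(q)],\qquad u_i(q)=c_i\prod_jz_{ij}^{q_j},\tag{2}$$

with $c_i,z_{ij}\neq0$. The RBM is *real* if all $c_i,z_{ij}$ are positive. Zeros in Eq. (1) correspond to diverging weights, as in Ref. [6].

**Definition 1 (Approximable state).** A state is *approximable* with $M$ hidden units if it is a limit of states of the form (2).

Every state (1) is approximable in this sense. Our upper bounds are exact representations, and our lower bounds exclude even approximability.

### 2.2 Three kinds of hidden unit

A *star* at spin $j$ is a unit $(1-q_j)+q_jA(q)$. It applies the product function $A$ when $q_j=1$. A Jastrow state

$$\psi_{\rm JS}(q)=\exp\Big(\sum_jh_jq_j+\sum_{j<k}V_{jk}q_jq_k\Big)\tag{3}$$

needs only stars at a vertex cover of its interaction graph, hence at most $N-1$ hidden units [3, 6].

For $w\in\{0,1\}^N$, the *parity unit* $1+(-1)^{w\cdot q}$ imposes the check $w\cdot q\equiv0 \pmod 2$.

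Let $[w\cdot q]\in\{0,1\}$ denote the parity of $w\cdot q$. It satisfies

$$[w\cdot q]\equiv\sum_jw_jq_j-2\sum_{j<k}w_jw_kq_jq_k\pmod4.\tag{4}$$

The *phase unit* $1+i(-1)^{w\cdot q}=(1+i)(-i)^{[w\cdot q]}$ therefore equals $(-1)^{\sum_{j<k}w_jw_kq_jq_k}$ times a nowhere-zero product function.

## 3. Non-commuting stabilizer states

We first put these states in a common normal form, and then give two constructions.

### 3.1 Normal form

**Definition 2 (XD-stabilizer state).** An *XD operator* is a tensor product of invertible $2\times2$ matrices, each diagonal or antidiagonal. An *XD-stabilizer state* is the unique state, up to scale, fixed by some group of XD operators.

This class contains the Pauli, XS- and XP-stabilizer states. In the XS case the factors lie in the group generated by $e^{i\pi/4}$, $\hat X$ and $\hat S=\mathrm{diag}(1,i)$. The following orbit description is standard [8, 10].

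**Lemma 1 (Support and amplitude ratios).** After exchanging the labels 0 and 1 on some spins, the support of an XD-stabilizer state is a binary linear code $C$. For each $a\in C$ there is a nowhere-zero product function $\phi_a$ such that

$$\Psi(q\oplus a)=\phi_a(q)\Psi(q).\tag{5}$$

For XS-stabilizer states $\phi_a(q)\propto i^{\sum_lb_lq_l}$ with integers $b_l$. For Pauli stabilizer states the $b_l$ are even.

*Proof.* An XD operator maps $|q\rangle$ to $\phi(q)|q\oplus a\rangle$, with $\phi$ of the stated form. Invariance under it is Eq. (5). The flip patterns $a$ of the group form a linear code $C$. Projection onto any coset of $C$ commutes with the group, so uniqueness confines $\Psi$ to one coset. By Eq. (5) it has no zero there. Relabelling spins moves this coset to $C$ and preserves the form of $\phi_a$. ∎

Only the conclusions of Lemma 1 are used below. If the group fixes a degenerate space, that space has a basis of states supported on single cosets, and our results apply to each basis state.

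Let $t=\dim C$. Order the spins so that the *free spins* $x=(q_1,\dots,q_t)$ parameterise $C$. Every spin is then a parity $q_l=[a_l\cdot x]$ with $a_l\in\mathbb F_2^t$, and $N-t$ parity units impose the support.

Write $f$ for the restriction of $\Psi$ to $C$, scaled so that $f(0)=1$. We regard it as a function of $q$ or of $x$, as convenient. Möbius inversion gives a unique expansion

$$f(x)=\prod_{\emptyset\ne S\subseteq\{1,\dots,t\}}f_S^{\,x_S},\qquad x_S=\prod_{j\in S}x_j,\quad f_S\in\mathbb C^\times.\tag{6}$$

### 3.2 Compact NQS for XS-stabilizer states

**Theorem 1 (XS-stabilizer state NQS).** Every XS-stabilizer state of $N$ spins has an exact NQS representation with $M\le N$ hidden units.

*Proof.* For $j\le t$, let $\phi_j$ be the function in Eq. (5) for the codeword that flips $x_j$ and no other free spin. On codewords with $x_j=0$, Eq. (6) gives

$$\phi_j=\prod_{S\ni j}f_S^{\,x_{S\setminus j}}.$$

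On the other hand $\phi_j\propto i^{\sum_lb_l[a_l\cdot x]}$. By Eq. (4) its expansion has coefficients $\pm1$ in degree two and is trivial in higher degrees. Hence $f_S=\pm1$ for $|S|=3$ and $f_S=1$ for $|S|>3$. This recovers the cubic form of Ref. [8].

Now place at each free spin the star

$$\Upsilon_j(q)=(1-q_j)+q_j\,\phi_j(q)^{-1}\prod_{k=j+1}^{t}f_{\{j,k\}}^{-q_k}.\tag{7}$$

This is a single hidden unit, because $\phi_j$ is a product function of the $N$ physical spins. On a codeword with $x_j=1$, the factor $\phi_j^{-1}$ equals $f(x)/f(x|_{x_j=0})$. On all of $C$ we therefore have

$$\Upsilon_j=\prod_{S\ni j}f_S^{\,x_S}\prod_{k>j}f_{\{j,k\}}^{-x_jx_k}.$$

In $\prod_j\Upsilon_j$ a term with $|S|=1$ occurs once. A term with $|S|=2$ has total exponent $2-1=1$. A term with $|S|=3$ occurs three times, and $f_S^3=f_S$. Thus $\prod_j\Upsilon_j=f$ on $C$. These $t$ stars and the $N-t$ parity units represent $\Psi$. ∎

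The weights in Eq. (7) can be read off from the stabilizer generators once one point of the support is known.

### 3.3 XP-stabilizer states are constrained Jastrow states

The preceding argument fails at higher precision, where a quartic sign would be counted four times and lost. Nevertheless, two-body phases still suffice.

**Theorem 2 (XD-stabilizer state NQS).** Every XD-stabilizer state, and so every XP-stabilizer state, is a Jastrow state (3) restricted to an affine subspace of $\mathbb F_2^N$. If its support has $2^t$ points, it has an exact NQS representation with $M\le2N-t-1$.

Call $f:C\to\mathbb C^\times$ *admissible* if $f(0)=1$ and, for each $a\in C$, the ratio $f(q\oplus a)/f(q)$ agrees on $C$ with a nowhere-zero product function. Products of admissible functions are admissible.

Let $L\subseteq\mathbb Z^N$ be the lattice generated by the codewords, viewed as integer vectors. Below, $+$ is addition in $L$ and $\oplus$ is addition in $C$. A *character* is a homomorphism to $\mathbb C^\times$. Since $\mathbb C^\times$ is divisible, every character of $L$ extends to $\mathbb Z^N$, and so has the form $\prod_jz_j^{q_j}$.

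For admissible $f$ define

$$\beta(q,a)=\frac{f(q\oplus a)}{f(q)f(a)},\qquad q,a\in C.\tag{8}$$

For fixed $a$ this is the restriction of a character in $q$, and it is symmetric. It therefore respects all integer relations among codewords in each argument, and extends to a symmetric bicharacter of $L$. A *refinement* of $\beta$ is a function $J:L\to\mathbb C^\times$ with

$$J(u+v)=J(u)J(v)\beta(u,v).$$

**Lemma 2 (Refinements).** There is a refinement with $J(q)^2=f(q)^{-2}$ on $C$. Every refinement, restricted to $C$, is admissible and has the Jastrow form (3).

*Proof.* Choose logarithms of $\beta$ symmetrically on a basis of $L$. This gives a symmetric bilinear form $B$ with $\beta=e^B$. The function $J(u)=e^{B(u,u)/2}$ is a refinement, and $J(q)^2=\beta(q,q)=f(q)^{-2}$.

Coordinates in a basis of $L$ are rational linear forms in $q_1,\dots,q_N$. Since $q_j^2=q_j$ on $C$, this $J$ has the form (3). Any other refinement differs from it by a character, so it has that form too.

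For admissibility, fix $a\in C$ and let $R=\mathrm{diag}((-1)^{a_j})$. Then $q\oplus a=a+Rq$, so $R$ preserves $L$. For codewords $q,q'$, Eq. (8) gives

$$\beta(Rq,Rq')=\frac{\beta(q\oplus a,q'\oplus a)\,\beta(a,a)}{\beta(q\oplus a,a)\,\beta(a,q'\oplus a)}=\frac{f(q\oplus q')}{f(q)f(q')}=\beta(q,q').$$

Thus $\beta$ is invariant under $R$ on all of $L$, and $J(Ru)/J(u)$ is a character. Consequently

$$\frac{J(q\oplus a)}{J(q)}=J(a)\,\beta(a,Rq)\,\frac{J(Rq)}{J(q)}$$

is a constant times a character of $q$. Also $J(0)=1$, so $J$ is admissible. ∎

**Lemma 3 (Degree reduction).** Suppose $f=(-1)^{\epsilon(x)}$ is admissible, where $\epsilon$ is a multilinear polynomial over $\mathbb F_2$ of degree $d\ge2$. Then some refinement $J$ gives $fJ=(-1)^{\epsilon'(x)}$ with $\deg\epsilon'<d$.

*Proof.* Since $C$ generates $L$, a homomorphism $L\to\mathbb F_2$ is determined by its values on $C$. We view it as a multilinear polynomial in $x$ without constant term.

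Choose a basis $p_1,p_2,\dots$ of these homomorphisms by extending a basis of those of degree at most 1 to one of those of degree at most 2, and so on. The leading homogeneous parts of the $p_\mu$ are then linearly independent.

The bicharacter $\beta$ takes values $\pm1$. Hence there is a symmetric binary matrix $b_{\mu\nu}$ with $\beta(u,v)=(-1)^{\sum b_{\mu\nu}p_\mu(u)p_\nu(v)}$. On codewords this reads

$$\epsilon(x\oplus y)+\epsilon(x)+\epsilon(y)=\sum_{\mu,\nu}b_{\mu\nu}\,p_\mu(x)p_\nu(y).\tag{9}$$

Setting $y=x$ gives $\sum_\mu b_{\mu\mu}p_\mu=0$, so all $b_{\mu\mu}$ vanish. The left side of Eq. (9) has degree at most $d$ in $(x,y)$. Independence of the leading parts then forces

$$\deg p_\mu+\deg p_\nu\le d\quad\text{whenever } b_{\mu\nu}=1.\tag{10}$$

Put $Q=\sum_{\mu<\nu}b_{\mu\nu}p_\mu p_\nu$. Because $b$ has zero diagonal, $J=(-1)^Q$ is a refinement. By Eq. (10), $Q$ has degree at most $d$ in $x$.

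It remains to compare coefficients of degree $d$. Let $|U|=d$, and write $p_{\mu,S}$ for the coefficient of $x_S$ in $p_\mu$. By Eq. (10), $x_U$ arises in $Q$ only from products $x_Sx_T$ in which the non-empty sets $S,T$ partition $U$. Grouping these by unordered partition gives

$$Q_U=\sum_{\{S,T\}}\ \sum_{\mu,\nu}b_{\mu\nu}\,p_{\mu,S}\,p_{\nu,T}.$$

The inner sum is the coefficient of $x_Sy_T$ in Eq. (9), which is $\epsilon_U$. The number of unordered partitions is $2^{d-1}-1$, which is odd. Hence $Q_U=\epsilon_U$, and $\epsilon'=\epsilon+Q$ has degree below $d$. ∎

*Proof of Theorem 2.* By Lemma 1 the amplitude $f$ is admissible. By Lemma 2, multiplying it by a Jastrow function gives an admissible function with values $\pm1$.

Now apply Lemma 3 repeatedly. By Lemma 2, each step multiplies by a Jastrow function and preserves admissibility. The process ends with $(-1)^{\epsilon}$ for a linear $\epsilon$, which is a product function of the free spins.

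Jastrow functions are closed under products and inverses, so $f$ is the restriction of one. It takes $N-1$ stars, and the support takes $N-t$ parity units. ∎

For XP-stabilizer states $|f|=1$, so the real parts of the couplings can be dropped. Each such state is thus obtained from a uniform superposition over a coset of a code by one- and two-spin phase gates. Linear scaling cannot be improved: Eq. (1) has Schmidt rank at most $2^M$, so $N/2$ Bell pairs already need $N/2$ hidden units.

### 3.4 Analytic examples

The six-spin XS-stabilizer state of Ref. [8] is

$$\sum_x(-1)^{x_1x_2x_3}\,|x_1,x_2,x_3,\,x_1\oplus x_2,\,x_2\oplus x_3,\,x_3\oplus x_1\rangle.$$

On its support the sign equals $i^{q_1(q_2+q_3-q_5)}$. One star and three parity units therefore represent it. Theorem 1 also applies to the XS descriptions of the doubled semion and twisted quantum double models in Ref. [8], and gives their ground spaces a basis of compact NQS.

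For higher precision, take four bits and 14 spins $q_j,q_{jk},q_{jkl}$ that store the parities of one, two or three of them. Give each codeword the amplitude $(-1)^{x_1x_2x_3x_4}$. Flipping $x_4$ multiplies this by

$$\exp\left[\tfrac{i\pi}{4}(q_1+q_2+q_3-q_{12}-q_{13}-q_{23}+q_{123})\right],$$

and likewise for the other bits. It is thus an XP-stabilizer state of precision 8. The four stars (7) multiply to 1 and miss the sign, but the amplitude equals the Jastrow factor

$$\exp\left[\tfrac{i\pi}{4}(q_1+q_2-q_{12})(q_3+q_4-q_{34})\right].$$

## 4. Graph states and Pauli stabilizer states

We now show that mixing stars with phase units beats $N-1$ by a growing margin.

### 4.1 Graph states

A graph with adjacency matrix $\Theta$ defines the amplitudes $(-1)^{\sum_{j<k}\Theta_{jk}q_jq_k}$.

Choose one Pauli operator $\hat P_j\in\{\hat X,\hat Y,\hat Z\}$ for each spin. Call a stabilizer element *compatible* if its factor at every spin $j$ is the identity or $\hat P_j$. Let $\kappa$ be the largest number of independent compatible elements over all such choices. Optimising over local Pauli bases in this way is the idea behind the Pauli persistency of Hein, Eisert and Briegel [11].

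**Lemma 4 (Graph state NQS).** A graph state of $n$ spins has an exact NQS representation with $M\le n-\kappa+1$. Moreover $\kappa\ge\log_{3/2}(1+n/6)$.

*Proof.* Take an optimal choice, and let $R$ be the set of spins with $\hat P_j\ne\hat Z$. Let $D$ be the diagonal matrix marking those with $\hat P_j=\hat Y$. Up to phase, the stabilizer elements are $\hat X^a\hat Z^{\Theta a}$. Such an element is compatible exactly when $a$ is supported on $R$ and lies in the kernel of the principal submatrix $(\Theta+D)_{RR}$. This submatrix therefore has rank $|R|-\kappa$ over $\mathbb F_2$.

By Lempel's theorem [12], a symmetric binary matrix of rank $\rho$ is a sum of at most $\rho+1$ matrices $ww^{\rm T}$. The corresponding phase units generate all edges inside $R$, up to a product function that $A^{(0)}$ cancels. Stars at the other $n-|R|$ spins generate the remaining edges. This proves the first claim.

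We prove the second claim for all stabilizer states by induction, the case $n=0$ being trivial. Rains' shadow bound [13] gives a non-identity stabilizer element of weight at most $2\lfloor n/6\rfloor+2$, or $2\lfloor n/6\rfloor+3$ when $n\equiv5\pmod6$. In both cases this element $\hat g$ has weight at most $n/3+2$.

On the support of $\hat g$, choose the $\hat P_j$ to be its factors and measure them. The other $n'$ spins are left in a stabilizer state, and $n'+6\ge\frac23(n+6)$. Up to signs, its stabilizers are the restrictions of the original elements that are compatible on the measured spins. Lifting $\kappa'$ independent compatible elements and adjoining $\hat g$ gives $\kappa\ge\kappa'+1$, which completes the induction. ∎

An independent set in any locally equivalent graph supplies that many compatible generators. Results of Ascoli *et al.* [14] on such sets imply $\kappa\ge\lfloor\log_2(n+1)\rfloor$ for all graphs, and $\kappa\ge0.9\sqrt n$ for almost all. Lemma 4 improves the first of these asymptotically, and turns the second into $M\le n-0.9\sqrt n+1$ for almost all graph states.

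### 4.2 Stabilizer states

**Theorem 3 (Stabilizer state NQS).** Every graph state has an exact NQS representation with $M\le N-\log_{3/2}N+6$. Every Pauli stabilizer state has one with $M\le N-\sqrt{\log_2N}+6$.

*Proof.* For Pauli stabilizers the $b_l$ in Lemma 1 are even. The first step in the proof of Theorem 1 then gives $f_S=\pm1$ for $|S|=2$ and $f_S=1$ for $|S|>2$. So $f$ is a product function times a graph state on the $t$ free spins. Adding the parity units to Lemma 4, and using $\log_{3/2}6<5$, gives

$$M\le N-\log_{3/2}(t+1)+6.\tag{11}$$

For $t=N$ this is the first claim.

Put $\lambda=\sqrt{\log_2N}\ge1$. If $\log_2(t+1)\ge\lambda$, Eq. (11) also gives the second claim. Otherwise let $m$ be the number of distinct vectors among $a_1,\dots,a_N$.

Suppose $m\le N/3$. Spins sharing a vector can be forced to agree by one unit $\prod_lq_l+\prod_l(1-q_l)$. We then need $m-t$ parity units and at most $t$ stars. Hence $M\le2m\le2N/3$, which is within the claimed bound.

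Suppose $m>N/3$. Let $K\subseteq\{1,\dots,t\}$ be a largest set on which the $a_l$ take all $2^{|K|}$ patterns. The Sauer–Shelah lemma [15] gives

$$m\le\sum_{j\le|K|}\binom tj\le(t+1)^{|K|}.$$

Thus $|K|\lambda\ge\lambda^2-\log_23$, and $|K|\ge\lambda-2$.

For each edge $\{j,k\}$ inside $K$, choose a spin $l$ whose vector $a_l$ meets $K$ exactly in $\{j,k\}$. By Eq. (4), the visible bias $i^{q_l}$ toggles this edge and no other edge inside $K$. So on $C$ the amplitude is a product function times a graph state in which $K$ is independent. This needs $t-|K|$ stars, giving $M\le N-\lambda+2$. ∎

## 5. Limits of compactness

### 5.1 Jastrow states with real RBMs

Stars represent every positive Jastrow state as a limit of real RBMs with $N-1$ hidden units. For $N=3$ it was known that one unit does not suffice [7]. A convexity argument shows that $N-1$ is optimal for every $N$.

**Theorem 4 (Real Jastrow lower bound).** Let $\psi(q)=\exp[-\eta(\sum_jq_j)^2]$ with $\eta>0$. Every real RBM $\Psi$ with $M\le N-2$, however normalised, satisfies

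$$\max_q|\log\Psi(q)-\log\psi(q)|\ge\eta/2.$$

*Proof.* The function

$$G(q)=\log\Psi(q)=b_0+w_0\cdot q+\sum_{i=1}^M\log(1+e^{b_i+w_i\cdot q})$$

is convex on $\mathbb R^N$. As $M+1<N$, there is a vector $v\ne0$ with $\sum_jv_j=0$ and $w_i\cdot v=0$ for $1\le i\le M$. Scale it so that $\sum_j|v_j|=1$ and $w_0\cdot v\ge0$.

Let $q_j=1$ exactly where $v_j<0$, and let $q^{(j)}$ be $q$ with spin $j$ flipped. Then $q+v=\sum_j|v_j|q^{(j)}$, so

$$G(q)\le G(q+v)\le\sum_j|v_j|\,G(q^{(j)}).$$

Flips that raise $\sum_jq_j$ carry half the weight $|v_j|$, and flips that lower it carry the other half. Hence

$$\sum_j|v_j|\log\psi(q^{(j)})=\log\psi(q)-\eta.$$

The error $G-\log\psi$ therefore varies by at least $\eta$ over the configurations. ∎

### 5.2 Jastrow states with complex RBMs

Complex parameters do help. A three-spin state of GHZ class is a sum of two product states [16]. This class is defined by the non-vanishing of a polynomial and contains the three-spin path graph state, so it contains almost every three-spin Jastrow state. For $N\ge3$, almost every Jastrow state is therefore represented by $N-3$ stars and one further unit, giving $M=N-2$. We now show that little more can be gained.

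**Theorem 5 (Complex Jastrow lower bound).** Let $M<N-\log_2N-5$. The couplings $V$ for which the state (3) is approximable with $M$ hidden units have measure zero. The same holds among real couplings, and among imaginary couplings, which give weighted graph states.

The proof passes to infinitely strong couplings, in the spirit of the tropical RBM of Cueto, Morton and Sturmfels [17]. With complex parameters the two terms of a hidden unit can cancel, and this must be controlled.

Let $\mathbb K$ be the field of Hahn series in $\tau$ with complex coefficients and real exponents. It is algebraically closed. It has an ultrametric absolute value with $|\tau|=e^{-1}$ and $|c|=1$ for all $c\in\mathbb C^\times$.

**Lemma 5 (A hidden unit at strong coupling).** Let $u(q)=c\prod_jz_j^{q_j}$ with $c,z_j\in\mathbb K^\times$, and suppose $1+u$ has no zero. Put $g=\log|1+u|$, and let $\ell=\log|u|$, which is affine in $q$. For each integer $s\ge0$, outside some set of fewer than $2^{N-s}$ configurations, one of the following holds:

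(a) $g=\max(0,\ell)$;

(b) $g$ is a real linear combination of at most $s+1$ rational-valued functions.

The proof is in Appendix A.

*Proof of Theorem 5.* The fields $h_j$ can be absorbed into $u_0$, so we set them to zero. Put $y_{jk}=e^{V_{jk}}$. Let $X\subseteq(\mathbb C^\times)^{2^N}$ be the Zariski closure of the nowhere-zero states (2). It is irreducible and contains every approximable Jastrow state.

If some Jastrow state lies outside $X$, the approximable ones satisfy a non-zero polynomial equation in $y$. They then have measure zero in all three senses. So assume that $X$ contains every Jastrow state, with $M\le N$. We will deduce $M\ge N-\log_2N-5$.

*Step 1: strong coupling.* Choose real numbers $\gamma_{jk}$ that are linearly independent over $\mathbb Q$. The containment in $X$ is a set of polynomial identities in $y$, so it also holds over $\mathbb K$ at $y_{jk}=\tau^{-\gamma_{jk}}$.

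We use the following fact [18, Theorem 3.2.3]. In an irreducible subvariety of a torus over $\mathbb K$, the points whose coordinates have the same absolute values as those of a given point of the subvariety are Zariski dense. By Chevalley's theorem the states (2) contain a dense open subset of $X$ over $\mathbb K$. Hence there is an RBM over $\mathbb K$ with

$$\sum_{j<k}\gamma_{jk}q_jq_k=\log|u_0(q)|+\sum_{i=1}^M\log|1+u_i(q)|\quad\text{for all }q.\tag{12}$$

*Step 2: a large set with few quadratic functions.* Apply Lemma 5 to each unit with $s=\lceil\log_2N\rceil+1$. The exceptional sets together contain at most half of the configurations.

Suppose $r$ units are assigned to case (b) and $M-r$ to case (a). Sort the remaining configurations by whether $\ell>0$ for each unit in case (a). Some class $\Omega$ satisfies

$$|\Omega|\ge2^{N-M+r-1},\tag{13}$$

and every unit in case (a) is affine on $\Omega$.

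Let $W\subseteq\mathbb Q^\Omega$ be spanned by the rational affine functions and the at most $\Delta=r(s+1)$ functions from case (b). By Eq. (12), $\sum\gamma_{jk}q_jq_k$ lies in the real span of $W$. Any rational linear functional that vanishes on $W$ therefore gives a rational relation among the $\gamma_{jk}$. That relation must be trivial, so the functional vanishes on each $q_jq_k$. Thus every $q_jq_k$, restricted to $\Omega$, belongs to $W$.

*Step 3: such a set is small.* Fix a monomial order that refines degree. Call a monomial *standard* if its restriction to $\Omega$ is not a combination of smaller monomials. The standard monomials form a basis of the functions on $\Omega$, are square-free, and are closed under taking divisors. They thus form a simplicial complex with $|\Omega|$ faces and at most $N$ vertices. By Step 2 it has at most $\Delta$ edges.

Put $n=\lfloor\sqrt{2\Delta}\rfloor+2$, so that $\Delta\le\binom n2$. By the Kruskal–Katona theorem [15], a complex with at most $\binom n2$ edges has at most $\binom nj$ faces of each size $j\ge2$. Hence $|\Omega|\le N+2^n$.

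Comparing with Eq. (13) gives

$$N-M+r-2\le\max\left\{\log_2N,\ \sqrt{2r(s+1)}+2\right\}.$$

Finally, $\sqrt{2r(s+1)}-r\le(s+1)/2$ and $s+1<\log_2N+3$. Therefore

$$N-M\le\max\left\{\log_2N+2,\ \tfrac12\log_2N+\tfrac{11}2\right\}\le\log_2N+5.\qquad∎$$

The bound also applies to the vertex modified Jastrow class of Ref. [6], which contains all Jastrow states. Since $\log_{3/2}N\approx1.71\log_2N$, Theorems 3 and 5 separate two families. For large $N$, every graph state needs fewer hidden units than almost every weighted graph state.

### 5.3 Hypergraph states

A $p$-uniform hypergraph with edge set $E$ defines the amplitudes $(-1)^{\sum_{S\in E}q_S}$.

**Theorem 6 (Hypergraph state NQS).** Fix $p\ge3$, let $N\ge p$, and put $m=\binom Np$. All but a fraction $2^{-m/2}$ of the $p$-uniform hypergraph states are approximable only if

$$M+1>\frac{m}{4(N+1)\log_2(2em)}.\tag{14}$$

Every such state has an exact NQS representation with $M\le2(N+1)\binom N{p-2}$.

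*Proof.* The signs at the $m$ configurations of weight $p$ determine the hypergraph. If the state is approximable, some RBM (2) has these signs in $\mathrm{Re}\,\Psi$. These $m$ real parts are polynomials of degree at most $D=(M+1)(p+1)$ in $\nu=2(M+1)(N+1)$ real variables.

For $m\ge\nu$, Warren's theorem [19] bounds their number of strict sign patterns by $(4eDm/\nu)^\nu\le(2em)^\nu$. The last bound is trivial for $m<\nu$. If Eq. (14) fails, it is at most $2^{m/2}$, out of $2^m$ hypergraphs.

For the construction, group the hyperedges by the set $S$ of their $p-2$ smallest vertices. Each group contributes a graph state sign when $q_S=1$, and 1 otherwise. By Lempel's theorem, at most $N+1$ units $1+iq_S(-1)^{w\cdot q}$ generate this factor up to at most $N+1$ factors $z^{q_T}$, with $T=S$ or $T=S\cup\{j\}$. Each of these is cancelled by one unit $1+(z^{-1}-1)q_T$. ∎

There is no conflict with Theorem 2, because realising a hypergraph state in the XP formalism generally requires additional spins [9].

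## 6. Conclusion and discussion

We have shown that compactness does not depend on stabilizers commuting. At most $N$ hidden units represent any XS-stabilizer state. Fewer than $2N$ represent any state stabilized by products of diagonal and antidiagonal matrices, whatever the degree of its phase polynomial. Generic hypergraph states have no representation of linear size. For the classes of Pei and Clark, the count $N-1$ is optimal or nearly so for Jastrow states, while stabilizer states allow a saving that grows, slowly, with $N$.

Several gaps remain. We do not know whether XP-stabilizer states of high precision are compact in the strict sense $M\le N$. For Pauli stabilizer states we have proved no lower bound beyond the entanglement bound $N/2$, since Theorem 5 relies on continuously variable couplings. That theorem also leaves a logarithmic gap to $N-2$, and it excludes arbitrarily accurate approximation without giving a bound at fixed error. Finally, Lemma 3 uses a parity count special to two-level systems, and it would be useful to know whether Theorem 2 has an analogue for qudits.

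## Appendix A. Proof of Lemma 5

By the ultrametric inequality, $g=\max(0,\ell)$ except on the set $Z_1=\{q:g(q)<0\}$, and $\ell$ vanishes on $Z_1$. If $|Z_1|<2^{N-s}$, case (a) holds.

Otherwise let $-\delta_1>\dots>-\delta_m$ be the negative values of $g$. Put $Z_\nu=\{q:g(q)\le-\delta_\nu\}$ and $Z_{m+1}=\emptyset$. Let $d_\nu$ be the codimension of the real affine hull of $Z_\nu$. We claim that $d_1<d_2<\dots<d_m$.

Suppose $q\in Z_1$ lies in the affine hull of $Z_\nu$. Then $nq=\sum_an_aq^a$ for points $q^a\in Z_\nu$ and integers with $\sum_an_a=n>0$. Hence

$$(-u(q))^n=\prod_a(-u(q^a))^{n_a}.$$

The right side lies in the multiplicative group $\{z:|z-1|\le e^{-\delta_\nu}\}$. Write $-u(q)=1+\varepsilon$, where $|\varepsilon|<1$ because $q\in Z_1$. Since $|n|=1$, we have $|(1+\varepsilon)^n-1|=|\varepsilon|$. So $q\in Z_\nu$. The sets $Z_\nu$ decrease strictly, and therefore their affine hulls do too. This proves the claim.

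An affine subspace of codimension $d$ contains at most $2^{N-d}$ configurations, because some $N-d$ coordinates determine its points. Let $\mu$ be the last index with $|Z_\mu|\ge2^{N-s}$. Then $d_1+\mu-1\le d_\mu\le s$.

The set $Z_{\mu+1}$ has fewer than $2^{N-s}$ points. Outside it, with $\delta_0=0$,

$$g=\mathbf 1_{\{\ell>0\}}\,\ell-\sum_{\nu=1}^{\mu}(\delta_\nu-\delta_{\nu-1})\,\mathbf 1_{Z_\nu}.$$

The affine functions vanishing on $Z_1$ form a space of dimension $d_1$ with a rational basis, and this space contains $\ell$. So $g$ is a combination of $d_1+\mu\le s+1$ rational-valued functions, which is case (b). ∎
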